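\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\cS}{\set{S}}
\newcommand{\cSc}{\overline{\set{S}}}
\newcommand{\cQ}{\set{Q}}
\newcommand{\cT}{\set{T}}
\newcommand{\mA}{\bm{A}}
\newcommand{\mH}{\bm{H}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vnu}{\bm{\nu}}
\newcommand{\vom}{\bm{\omega}}
\newcommand{\vla}{\bm{\lambda}}
\newcommand{\one}[1]{\lVert #1\rVert_1}
\newcommand{\two}[1]{\lVert #1\rVert_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\triangleq}
\newcommand{\mLP}{m_{\mathrm{LP}}}
\newcommand{\mOPT}{m_{\mathrm{OPT}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
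\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{LDPC Codes and the Measurement Complexity of Basis Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many measurements basis pursuit needs for stable recovery
on most supports when the measurement matrix can be designed freely. Let $n$
be the signal length, $k$ the sparsity, and $C$ the factor in the
$\ell_1/\ell_1$ guarantee given by the nullspace property. We show that the
least number of rows is $(2+o(1))\,k\ln(n/k)/\ln C$ when $k,C\to\infty$ and
$\ln C=o(\ln(n/k))$, and that it has order $k+k\ln(n/k)/\ln C$ for all large
$k$ and $C$. Gaussian matrices need about $2k\ln(n/k)$ rows even for exact
recovery. Hence the Donoho--Tanner threshold can be beaten by any constant
factor, with a bounded approximation factor and without changing the decoder.
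We also show that the best decoder of any kind needs asymptotically half as
many rows. Our matrices are constructed deterministically in polynomial time.
Their analysis maps every nullspace vector to pseudo-codewords of a sequence
of low-density parity-check (LDPC) codes.
\end{abstract}

\begin{IEEEkeywords}
Basis pursuit, compressed sensing, fundamental cone, instance optimality,
nullspace property, phase transition, pseudo-codeword.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{B}{asis} pursuit estimates a sparse vector by minimizing the
$\ell_1$ norm subject to linear measurements~\cite{CT,Donoho}. If \emph{all}
$k$-sparse vectors of length $n$ have to be recovered, then on the order of
$k\log(n/k)$ measurements are sufficient, and no matrix does
better~\cite{FPRU}. Much less is known if only \emph{most} supports have to be
handled. For Gaussian matrices the answer is the weak threshold of Donoho and
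Tanner, which behaves like $2k\ln(n/k)$ for small $k/n$~\cite{DT,ALMT}. The
same threshold has been proved or observed for many other random and
deterministic matrices~\cite{DTuniv,BLM,Monajemi}.

Fewer measurements suffice if the decoder is changed along with the matrix.
Peeling decoders succeed with $O(k)$ rows~\cite{SHOFA}, and message passing
with a known prior succeeds with $k+o(n)$ spatially coupled rows~\cite{DJM};
see also~\cite{XuCho}. What limits all decoders is stability. Do~Ba, Indyk,
Price, and Woodruff~\cite{DIPW} showed that an $\ell_1/\ell_1$ guarantee with
factor $C$ requires $\Omega(\Phi)$ rows, where
\begin{align}
  \Phi \defeq k\cdot\frac{\log(n/k)}{\log C}. \label{eq:Phi}
\end{align}
This leaves a gap of order $\log C$ between the lower bound and what basis
pursuit is known to achieve. Is the gap caused by the linear programming
relaxation, or by the matrices that have been tried? Kudekar and
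Pfister~\cite{KP} asked whether convex decoders benefit from one particular
design, spatial coupling, and saw hardly any gain in their simulations.

In this paper we optimize over all matrices. We write $\mLP$ for the least
number of rows with which most supports have the nullspace property that
corresponds to the factor $C$, and $\mOPT$ for the least number of rows with
which some decoder achieves the factor $C$ on most supports.

\begin{itemize}
\item For all large $k$ and $C$, both $\mLP$ and $\mOPT$ have order $k+\Phi$.
  Thus basis pursuit is order-optimal among all decoders, however large the
  tolerated factor $C$ is.

\item If $k,C\to\infty$ and $\log C=o(\log(n/k))$, then
  \begin{align*}
    \mLP=(2+o(1))\,\Phi,\qquad \mOPT=(1+o(1))\,\Phi .
  \end{align*}
  The first expression is the Gaussian threshold divided by $\ln C$.

\item The upper bounds are attained by rational matrices that are constructed
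  deterministically in polynomial time. Only the support is random; the signs,
  the magnitudes, and the entries outside the support may be chosen by an
  adversary.
\end{itemize}

Two limitations should be stated. First, our constants are very large, and we
claim no gain at practical block lengths. Second, the nullspace property
controls every feasible point whose cost is at most that of the signal. If only
exact minimizers are required to be accurate, then our results determine the
number of rows only up to a factor $2+o(1)$ in the above regime.

Our main tool is the bridge of Dimakis, Smarandache, and
Vontobel~\cite{DSV}: the magnitudes of a real nullspace vector of a zero-one
matrix form a pseudo-codeword of the binary code defined by that matrix. They
used it to obtain deterministic matrices for random supports and
$k=\Theta(n)$; stable versions followed in~\cite{KTDH}. An appendix
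of~\cite{DSV} extends the bridge to vector-valued entries, without applying
this extension. We apply it to sums of unit vectors over nested cells of
coordinates, with one LDPC code for each scale.

Two earlier results come closest to ours. Price and Woodruff~\cite{PW}
obtained an $\ell_2/\ell_2$ guarantee with factor $C$ from a number of rows
within a factor $O(\log^* k)$ of optimal, using a random matrix and a
special-purpose decoder. Barvinok, Lee, and Novik~\cite{BLN} constructed
centrally symmetric polytopes of dimension $k^{1+o(1)}$, with arbitrarily many
vertices, in which most $k$-sets of vertices span faces. In our language, this
is exact recovery for random supports and random signs, without a stability
bound. Placing clusters of columns on a curved surface is an idea from that
line of work. Identifying coordinates by unit vectors also appears
in~\cite{SHOFA}, and layers of shrinking size for ever rarer events appear
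in~\cite{Braids}.

Section~\ref{sec:notation} fixes the notation. Sections~\ref{sec:cs}
and~\ref{sec:cc} collect what we need from compressed sensing and from channel
coding. Section~\ref{sec:bridge} defines the matrix and proves the central
lemma, which Section~\ref{sec:upper} turns into recovery guarantees.
Section~\ref{sec:lower} gives the matching lower bounds, and
Section~\ref{sec:outlook} lists some remaining questions. The proofs of four
auxiliary lemmas are deferred to the appendices.

\section{Basic Notation}
\label{sec:notation}

Vectors in $\R^n$ are indexed by $\set{I}\defeq\{0,\ldots,n-1\}$. For
$\cS\subseteq\set{I}$, we write $\cSc$ for its complement, $\bm{1}_{\cS}$ for
its indicator vector, and $\vnu_{\cS}$ for the vector that agrees with $\vnu$
on $\cS$ and is zero elsewhere. The \emph{margin} of $\vnu$ with respect to
$\cS$ is
\begin{align*}
  \Delta_{\cS}(\vnu)\defeq\one{\vnu_{\cSc}}-\one{\vnu_{\cS}} .
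\end{align*}
A \emph{support} is a subset of $\set{I}$ of size $k$. The symbol $\log$
denotes the binary logarithm, and the constants hidden in $O(\cdot)$ are
absolute unless a subscript says otherwise.

\section{Stable Recovery by Linear Programming}
\label{sec:cs}

\subsection{The Setup}

A signal $\ve\in\R^n$ is observed through a matrix $\mA\in\R^{m\times n}$. A
\emph{decoder} is an arbitrary map $\mathsf{D}:\R^m\to\R^n$. Basis pursuit
returns a solution of the following problem.
\begin{center}
\fbox{$\textbf{BP}:\quad\text{minimize }\one{\ve'}\quad
       \text{subject to }\mA\ve'=\mA\ve.$}
\end{center}

\begin{definition}
\label{def:stable}
Let $C>2$. A support $\cS$ is \emph{$C$-stable for $\mathsf{D}$} if
\begin{align}
  \one{\ve-\ve'}\leq C\cdot\one{\ve_{\cSc}} \label{eq:stable}
\end{align}
holds for all $\ve\in\R^n$ and $\ve'=\mathsf{D}(\mA\ve)$. It is
\emph{$C$-LP-stable} if~\eqref{eq:stable} holds for all $\ve,\ve'\in\R^n$ with
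$\mA\ve'=\mA\ve$ and $\one{\ve'}\leq\one{\ve}$.
\end{definition}

\begin{definition}
We let $\mLP(n,k,C)$ be the least number of rows of a matrix for which at
least half of all supports are $C$-LP-stable. We let $\mOPT(n,k,C)$ be the
least number of rows of a matrix that admits a decoder for which at least half
of all supports are $C$-stable.
\end{definition}

On a $C$-LP-stable support, every solution of \textbf{BP}
satisfies~\eqref{eq:stable}. Signals that vanish outside a stable support are
recovered exactly, so the corresponding $k$ columns are linearly independent.
Hence $k\leq\mOPT\leq\mLP$.

\subsection{A Nullspace Condition for Stability}

LP-stability is the usual nullspace property in another form
(\emph{cf.}~\cite[Chapter~4]{FR}).

\begin{lemma}
\label{lem:nsp}
A support $\cS$ is $C$-LP-stable if and only if
\begin{align}
  \one{\vnu}\leq\frac{C}{2}\cdot\Delta_{\cS}(\vnu)
  \quad\text{whenever }\mA\vnu=\bm{0}. \label{eq:nsp}
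\end{align}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:nsp}.
\end{IEEEproof}

\emph{Remark:} Condition~\eqref{eq:nsp} can be written as
$\frac{C+2}{C-2}\one{\vnu_{\cS}}\leq\one{\vnu_{\cSc}}$. The proof also shows
that solving \textbf{BP} only up to an additive cost $\xi$ adds at most
$C\xi/2$ to the error bound.

\begin{example}
\label{ex:circle}
Let $k=1$, and let the columns of $\mA$ be the unit vectors of $\R^2$ with
angles $\pi i/n$, $i\in\set{I}$. Taking the inner product of $\mA\vnu=\bm{0}$
with column $s$ gives $|\nu_s|\leq\cos(\pi/n)\sum_{i\neq s}|\nu_i|$. So two
rows make every support $O(n^2)$-LP-stable.
\end{example}

For larger $k$ one would like to split $\set{I}$ into $O(k)$ cells and use
Example~\ref{ex:circle} in each of them. However, a constant fraction of the
elements of a random support then share their cell with another element. We
will resolve these collisions with LDPC codes.

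\section{Codes with Balanced Pseudo-Codewords}
\label{sec:cc}

Let $\mH$ be a zero-one matrix with $N$ columns, and let $\set{I}_j$ be the set
of positions of the ones in row $j$. The \emph{fundamental cone}
$\set{K}(\mH)$ of~\cite{FWK,KV} consists of the non-negative vectors
$\vom\in\R^N$ with
\begin{align*}
  \omega_i\leq\sum_{i'\in\set{I}_j\setminus\{i\}}\omega_{i'}
  \quad\text{for all $j$ and all $i\in\set{I}_j$}.
\end{align*}
Its elements are called \emph{pseudo-codewords}. The next lemma is the bridge;
its scalar case goes back to~\cite{SV}.

\begin{lemma}[{\cite[Appendix~D]{DSV}}]
\label{lem:bridge}
If vectors $\vz_1,\ldots,\vz_N$ of a Euclidean space satisfy
$\sum_{i\in\set{I}_j}\vz_i=\bm{0}$ for every row $j$, then
$(\two{\vz_i})_i\in\set{K}(\mH)$.
\end{lemma}

\begin{IEEEproof}
Solve the $j$-th equation for $\vz_i$ and use the triangle inequality.
\end{IEEEproof}

\begin{definition}
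The matrix $\mH$ is \emph{$(K,\eps)$-balanced} if
$\one{\vom_{\cT}}\leq\eps\one{\vom}$ for all $\vom\in\set{K}(\mH)$ and all
sets $\cT$ of at most $K$ columns.
\end{definition}

For $\eps<1/2$, this property implies that linear programming decoding of the
binary code corrects $K$ bit flips. We will need it for small $\eps$ and for
rates close to one.

\begin{lemma}
\label{lem:ldpc}
There is an absolute constant $a\geq1$ such that, for all $1\leq K\leq N$ and
$0<\eps<1$, a $(K,\eps)$-balanced matrix with $N$ columns and
\begin{align*}
  O\big(K\,(N/K)^{1/10}\,\eps^{-a}\big)
\end{align*}
rows can be constructed deterministically in time polynomial in $N/\eps$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:ldpc}.
\end{IEEEproof}

\section{Establishing a Bridge at Every Scale}
\label{sec:bridge}

\subsection{Cells and Regular Supports}

Fix an integer $\Lambda\geq2^{12}$ that is a fourth power, and let
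$k\geq\Lambda^2$. Put
\begin{align*}
  g\defeq\lceil k/\Lambda\rceil,\qquad
  r\defeq\Lambda+\Lambda^{3/4},\qquad
  N_\ell\defeq2^\ell\Lambda^2g,
\end{align*}
so that $2^\ell\Lambda k\leq N_\ell\leq2^{\ell+1}\Lambda k$. We assume
$n>N_0$, and let $L\geq1$ be the least integer with $N_L\geq n$. Note that
$L\leq\log(n/k)$. Finally, put
\begin{align*}
  \ell^*\defeq\min\{L,\lceil2\log k\rceil\},\qquad
  k_\ell\defeq k\,(2^\ell\Lambda)^{-1/4}.
\end{align*}
For $\ell\leq\ell^*$ we have $k_\ell\geq\sqrt{k}\,(2\Lambda)^{-1/4}\geq1$.

The \emph{cells of level $\ell$} are the $N_\ell$ residue classes of $\set{I}$
modulo $N_\ell$. Any two cells are nested or disjoint, and the cells of level
$L$ have at most one element. The cells of level $0$ are called \emph{roots}.
The residue classes modulo $g$ are called \emph{groups}; each group is a union
of $\Lambda^2$ roots.

\begin{definition}
\label{def:regular}
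A support $\cS$ is \emph{regular} if levels $\ell(s)\in\{0,\ldots,\ell^*\}$
can be assigned to its elements such that the following holds.
\begin{itemize}
\item (R1) The cell $\cQ_s$ of level $\ell(s)$ that contains $s$ contains no
  other element of $\cS$.
\item (R2) For $\ell\geq1$, at most $k_\ell$ elements have level $\ell$.
\item (R3) If $\ell(s)=0$, then the group of $s$ contains at most $r$ elements
  of $\cS$.
\end{itemize}
\end{definition}

We fix one such assignment for every regular support. By (R1), the cells
$\cQ_s$, $s\in\cS$, are pairwise disjoint.

\begin{lemma}
\label{lem:regular}
If $k$ is large enough in terms of $\Lambda$, then all but a fraction $1/(2k)$
of the supports are regular.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:regular}.
\end{IEEEproof}

\subsection{The Measurement Matrix}

Every coordinate receives two unit vectors as labels. The coarse label has
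constant dimension and reflects the nesting of the cells. The fine label has a
larger dimension and determines the factor $C$. With $a$ from
Lemma~\ref{lem:ldpc}, define $\tau\defeq1/(32a)$,
$h\defeq\lceil4/\tau\rceil$, and
\begin{align*}
  \theta_\ell\defeq\frac{2^{-\tau\ell}}{36h^2},\qquad
  \eps_\ell\defeq\frac{2^\tau-1}{5}\cdot2^{-\tau\ell}\,\theta_\ell .
\end{align*}
These numbers do not depend on $\Lambda$, and they satisfy
\begin{align}
  \sum_{\ell\geq1}\eps_\ell
  \leq\sum_{\ell\geq1}\frac{\eps_\ell}{\theta_\ell}=\frac15.
  \label{eq:budget}
\end{align}
Moreover, choose an integer $q$ with $16\leq q\leq2^{L+3}$ and put
\begin{align*}
  D\defeq\left\lceil\frac{L}{\log(q/8)}\right\rceil,\qquad
  \vartheta\defeq\frac{1}{16q^2}.
\end{align*}

\begin{lemma}
\label{lem:labels}
One can compute, in time polynomial in $n$, rational unit vectors
$\vu_i\in\R^{h+1}$ and $\vv_i\in\R^{D+1}$, $i\in\set{I}$, such that any two
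distinct coordinates $i,i'$ of the same root satisfy
\begin{itemize}
\item $0\leq\ip{\vu_i}{\vu_{i'}}\leq1-\theta_\ell$ for every level $\ell$ at
  which $i$ and $i'$ lie in different cells, and
\item $0\leq\ip{\vv_i}{\vv_{i'}}\leq1-\vartheta$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:labels}.
\end{IEEEproof}

For $\vnu\in\R^n$ and $\cQ\subseteq\set{I}$ we define the \emph{moments}
\begin{align*}
  \vz_{\cQ}\defeq\sum_{i\in\cQ}\nu_i\vu_i,\qquad
  \vy_{\cQ}\defeq\sum_{i\in\cQ}\nu_i\vv_i .
\end{align*}
Both have Euclidean norm at most $\one{\vnu_{\cQ}}$. For
$1\leq\ell\leq\ell^*$, let $\mH_\ell$ be the $(k_\ell,\eps_\ell)$-balanced
matrix of Lemma~\ref{lem:ldpc} whose $N_\ell$ columns are indexed by the cells
of level $\ell$.

\begin{definition}
\label{def:matrix}
The matrix $\mA$ maps $\vnu$ to the following list of vectors.
\begin{itemize}
\item (M1) The moment $\vz_{\cQ}$ of every root $\cQ$.
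\item (M2) For $1\leq\ell\leq\ell^*$ and every row of $\mH_\ell$, the sums
  $\sum\vz_{\cQ}$ and $\sum\vy_{\cQ}$ over the cells $\cQ$ in which that row
  has a one.
\item (M3) For every group, with roots $\set{P}_1,\ldots,\set{P}_{\Lambda^2}$,
  the sums $\sum_t t^p\,\vy_{\set{P}_t}$ for $p=0,\ldots,r-1$.
\end{itemize}
\end{definition}

Since $N_\ell/k_\ell\leq2(2^\ell\Lambda)^{5/4}$ and
$\eps_\ell^{-a}=O(2^{\ell/16})$, the matrix $\mH_\ell$ has
$O(k\Lambda^{-1/8}2^{-\ell/16})$ rows. Therefore (M1), (M2), and (M3)
contribute $O(\Lambda k)$, $O(\Lambda^{-1/8}kD)$, and $gr(D+1)$ rows,
respectively. As $gr\leq(1+\Lambda^{-1})(1+\Lambda^{-1/4})k$, the total is
\begin{align}
  m\leq\big(1+O(\Lambda^{-1/8})\big)\cdot k\,\frac{\log(n/k)}{\log(q/8)}
       +O(\Lambda k). \label{eq:rows}
\end{align}
For fixed $\Lambda$, the matrix $\mA$ is computable in time polynomial in $n$.

\subsection{From Nullspace Vectors to Pseudo-Codewords}

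The following lemma is the core of the paper. It says that the margin of a
nullspace vector controls both its mass outside the cells $\cQ_s$ and its
moments inside them. We put $B\defeq r\Lambda^{2r}$, a number that depends on
$\Lambda$ only.

\begin{lemma}
\label{lem:main}
Let $\cS$ be regular, let $\set{U}\defeq\set{I}\setminus\bigcup_s\cQ_s$, let
$\mA\vnu=\bm{0}$, and write $\Delta\defeq\Delta_{\cS}(\vnu)$. Then
\begin{align}
  \one{\vnu_{\set{U}}}&\leq2\Delta, \label{eq:main1}\\
  \sum_{s\in\cS}\two{\vy_{\cQ_s}}&\leq4B\Delta, \label{eq:main2}\\
  \vartheta\,\one{\vnu_{\cSc}}&\leq5B\Delta. \label{eq:main3}
\end{align}
\end{lemma}

\begin{IEEEproof}
Define $E\defeq\sum_s\two{\vz_{\cQ_s}}$, $F\defeq\sum_s\two{\vy_{\cQ_s}}$, and
\begin{align*}
  G\defeq\one{\vnu_{\set{U}}}
    +\sum_{s\in\cS}\sum_{i\in\cQ_s}\big(1-\ip{\vu_i}{\vu_s}\big)|\nu_i| .
\end{align*}

\textbf{Step 1: A local inequality.} As in Example~\ref{ex:circle}, expanding
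$\ip{\vz_{\cQ_s}}{\vu_s}$ gives
\begin{align*}
  |\nu_s|\leq\two{\vz_{\cQ_s}}
     +\sum_{i\in\cQ_s\setminus\{s\}}\ip{\vu_i}{\vu_s}\,|\nu_i| .
\end{align*}
We sum over $s\in\cS$, and then repeat the argument with the fine labels. This
yields
\begin{align}
  G\leq\Delta+E,\qquad \vartheta\,\one{\vnu_{\cSc}}\leq\Delta+F.
  \label{eq:local}
\end{align}

\textbf{Step 2: The total moment of a level.} Fix $1\leq\ell\leq\ell^*$. Let
$\set{R}_s$ be the intersection of $\cQ_s$ with the cell of level $\ell$ that
contains $s$, and let $\set{V}\defeq\set{I}\setminus\bigcup_s\set{R}_s$. A
coordinate of $\set{V}$ lies in $\set{U}$ or in some
$\cQ_s\setminus\set{R}_s$. In either case its coefficient in $G$ is at least
$\theta_\ell$, and so $\one{\vnu_{\set{V}}}\leq G/\theta_\ell$. Summing over
the cells $\cQ$ of level $\ell$, we obtain
\begin{align}
  \sum_{\cQ}\two{\vz_{\cQ}}
   &\overset{\text{(a)}}{\leq}\sum_s\two{\vz_{\set{R}_s}}
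       +\one{\vnu_{\set{V}}} \nonumber\\
   &\overset{\text{(b)}}{\leq}E+2\one{\vnu_{\set{V}}}
    \leq E+2G/\theta_\ell . \label{eq:level}
\end{align}
Here step~(a) holds because each $\set{R}_s$ lies within a single cell of
level $\ell$, and step~(b) holds because the sets $\cQ_s\setminus\set{R}_s$
are disjoint subsets of $\set{V}$. The same two steps give
$\sum_{\cQ}\two{\vy_{\cQ}}\leq F+2G/\theta_\ell$.

\textbf{Step 3: The coarse moments.} By (M2) and Lemma~\ref{lem:bridge}, the
vector $(\two{\vz_{\cQ}})_{\cQ}$ is a pseudo-codeword of $\mH_\ell$. The
balancedness of $\mH_\ell$, (R2), and~\eqref{eq:level} therefore imply
\begin{align}
  \sum_{s:\,\ell(s)=\ell}\two{\vz_{\cQ_s}}
    \leq\eps_\ell\,(E+2G/\theta_\ell). \label{eq:balanced}
\end{align}
By (M1), elements of level $0$ contribute nothing to $E$.
Summing~\eqref{eq:balanced} over $\ell$ and using~\eqref{eq:budget}, we get
$E\leq E/5+2G/5$, that is, $E\leq G/2$. Now~\eqref{eq:local} gives
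$G\leq2\Delta$, which implies~\eqref{eq:main1}.

\textbf{Step 4: The fine moments.} The argument for~\eqref{eq:balanced}
applies to the fine moments as well, so the elements of positive level
contribute at most $F/5+2G/5$ to $F$.

The elements of level $0$ are treated as erasures. Let $\ell(s)=0$, let
$\set{P}_1,\ldots,\set{P}_{\Lambda^2}$ be the roots of the group of $s$, and
let $\cQ_s=\set{P}_{t_0}$. By (R3), the set $\cT$ of those $t$ for which
$\set{P}_t$ meets $\cS$ has at most $r$ elements. The polynomial
$f(t)\defeq\prod_{t'\in\cT\setminus\{t_0\}}(t-t')$ has degree less than $r$,
so (M3) gives $\sum_tf(t)\vy_{\set{P}_t}=\bm{0}$. Since $|f(t_0)|\geq1$, and
$|f(t)|\leq\Lambda^{2r}$ for $1\leq t\leq\Lambda^2$, it follows that
\begin{align*}
  \two{\vy_{\cQ_s}}\leq\Lambda^{2r}\sum_{t\notin\cT}\one{\vnu_{\set{P}_t}} .
\end{align*}
The roots on the right-hand side are subsets of $\set{U}$, and each group
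occurs for at most $r$ elements $s$. Hence the elements of level $0$
contribute at most $B\one{\vnu_{\set{U}}}\leq BG$ to $F$.

Altogether $F\leq F/5+2G/5+BG$, so $F\leq2BG\leq4B\Delta$. This
is~\eqref{eq:main2}, and inserting it into~\eqref{eq:local}
gives~\eqref{eq:main3}.
\end{IEEEproof}

\section{Performance Guarantees}
\label{sec:upper}

\subsection{The Guarantee for Basis Pursuit}

\begin{theorem}
\label{thm:lp}
For the matrix of Definition~\ref{def:matrix}, every regular support is
$(320Bq^2)$-LP-stable.
\end{theorem}

\begin{IEEEproof}
Let $\mA\vnu=\bm{0}$. By~\eqref{eq:main1} the margin is non-negative, so
$\one{\vnu}\leq2\one{\vnu_{\cSc}}$. By~\eqref{eq:main3} this is at most
$160Bq^2\Delta_{\cS}(\vnu)$, and Lemma~\ref{lem:nsp} applies.
\end{IEEEproof}

\subsection{The Guarantee for an Unrestricted Decoder}

Let $\mathsf{D}^*$ minimize $\one{\ve'_{\overline{\cS'}}}$ over all regular
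supports $\cS'$ and all $\ve'$ with $\mA\ve'=\mA\ve$, and return a minimizing
$\ve'$. This decoder serves as a benchmark, and we do not claim that it is
efficient.

\begin{theorem}
\label{thm:opt}
For the matrix of Definition~\ref{def:matrix}, every regular support is
$(150Bq)$-stable for $\mathsf{D}^*$.
\end{theorem}

\begin{IEEEproof}
Let $\cS$ be regular, and let $(\cS',\ve')$ be the pair chosen by the decoder.
Put $\vnu\defeq\ve-\ve'$, $\set{W}\defeq\cS\cup\cS'$, and
$\sigma\defeq\one{\vnu_{\overline{\set{W}}}}$. Because $(\cS,\ve)$ is feasible
for the decoder,
\begin{align*}
  \sigma\leq\one{\ve_{\cSc}}+\one{\ve'_{\overline{\cS'}}}
        \leq2\one{\ve_{\cSc}} .
\end{align*}
Moreover,
\begin{align*}
  \Delta_{\cS}(\vnu)+\Delta_{\cS'}(\vnu)
   =2\big(\one{\vnu}-\one{\vnu_{\cS}}-\one{\vnu_{\cS'}}\big)\leq2\sigma .
\end{align*}

Partition $\set{I}$ into the cells $\cQ_s$ and the singletons of $\set{U}$.
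By~\eqref{eq:main1} and~\eqref{eq:main2}, the sum of $\two{\vy_{\cQ}}$ over the
parts is at most $6B\Delta_{\cS}(\vnu)$. Form the corresponding partition for
$\cS'$. Since cells are nested or disjoint, every part of the common
refinement $\Pi$ is a part of one of the two partitions. Hence
$\sum_{\cQ\in\Pi}\two{\vy_{\cQ}}\leq12B\sigma$.

Every $\cQ\in\Pi$ lies within one root and contains at most two elements of
$\set{W}$. For distinct $i,i'$ in a root and real $\beta,\beta'$,
Lemma~\ref{lem:labels} gives
\begin{align*}
  \two{\beta\vv_i+\beta'\vv_{i'}}^2\geq\vartheta(\beta^2+\beta'^2)
    \geq\frac{\vartheta}{2}\big(|\beta|+|\beta'|\big)^2 .
\end{align*}
Thus $\two{\vy_{\cQ}}\geq\sqrt{\vartheta/2}\,\one{\vnu_{\cQ\cap\set{W}}}
-\one{\vnu_{\cQ\setminus\set{W}}}$. Summing over $\Pi$ shows that
$\one{\vnu_{\set{W}}}\leq13B\sqrt{32}\,q\,\sigma$, and so
$\one{\vnu}\leq75Bq\sigma\leq150Bq\one{\ve_{\cSc}}$.
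\end{IEEEproof}

\subsection{Explicit Bounds on the Number of Rows}

Recall the quantity $\Phi$ from~\eqref{eq:Phi}.

\begin{theorem}
\label{thm:upper}
For every $\eta\in(0,1)$ there is a constant $c_\eta$ such that, for all
$n\geq k\geq c_\eta$ and all $C\geq c_\eta$,
\begin{align*}
  \mLP(n,k,C)&\leq(2+\eta)\,\Phi+c_\eta k,\\
  \mOPT(n,k,C)&\leq(1+\eta)\,\Phi+c_\eta k .
\end{align*}
Each bound is attained by a rational matrix for which all but a fraction
$1/(2k)$ of the supports are stable. For fixed $\eta$, this matrix can be
constructed deterministically in time polynomial in $n$.
\end{theorem}

\begin{IEEEproof}
Choose $\Lambda$ such that the first factor in~\eqref{eq:rows} is at most
$1+\eta/4$. If $n\leq N_0$, use the identity matrix, which has at most
$2\Lambda k$ rows. Otherwise use Definition~\ref{def:matrix} with
$q=\min\{q_0,2^{L+3}\}$, where
\begin{align*}
  q_0=\big\lfloor\sqrt{C/(320B)}\big\rfloor
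  \quad\text{or}\quad
  q_0=\lfloor C/(150B)\rfloor
\end{align*}
for the first or the second bound, respectively. For large $C$ we have
$q_0\geq16$, and $\log C/\log(q_0/8)$ is at most $2+\eta/4$ or $1+\eta/4$,
respectively. If $q=q_0$, the row count follows from~\eqref{eq:rows}. If
$q=2^{L+3}$, then $D=1$ and there are $O(\Lambda k)$ rows. Stability follows
from Lemma~\ref{lem:regular} and Theorems~\ref{thm:lp} and~\ref{thm:opt}.
\end{IEEEproof}

Let us compare this with the Gaussian threshold. For $k/n\to p$, Gaussian
matrices need a ratio $m/n$ that behaves like $2p\ln(1/p)$ as $p\to0$, even
for exact recovery~\cite{DT,ALMT}. Theorem~\ref{thm:upper} achieves
\begin{align*}
  \frac{m}{n}\leq\frac{2+\eta}{\ln C}\cdot p\ln(1/p)+c_\eta\,p .
\end{align*}
So any prescribed fraction of the Gaussian requirement is enough for small
$p$, with a factor $C$ that does not depend on $p$. At the other end of the
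trade-off, $C\geq n/k$ gives $O(k)$ rows.

The randomness can also be moved from the support to the matrix.

\begin{corollary}
Permute the columns of the first matrix of Theorem~\ref{thm:upper} uniformly
at random. Then, for every fixed $\ve\in\R^n$, with probability at least
$1-1/(2k)$, every solution $\ve'$ of \textbf{BP} satisfies
$\one{\ve-\ve'}\leq C\min_{|\cS|=k}\one{\ve_{\cSc}}$.
\end{corollary}

\begin{IEEEproof}
The permutation maps a fixed minimizing set $\cS$ to a uniformly random
support.
\end{IEEEproof}

\section{Matching Lower Bounds}
\label{sec:lower}

The bound for arbitrary decoders is the volume argument of~\cite{DIPW},
applied to a nearly optimal packing. The bound for basis pursuit gains a
factor of two by adding to each boundary point of a polytope a normal vector
at that point. This device is familiar from the approximation of convex
bodies~\cite{Dudley,BI}. To keep the constants independent of the dimension we
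use Milman's ellipsoid theorem.

\begin{theorem}[{\cite{Milman}; see \cite[Chapter~7]{Pisier}}]
\label{thm:milman}
There is an absolute constant $c_0$ with the following property. For every
origin-symmetric convex body $P\subset\R^m$ there is an invertible matrix
$\bm{T}$ such that $\bm{T}P$ and its polar body can each be covered by $c_0^m$
Euclidean balls of radius one.
\end{theorem}

\begin{theorem}
\label{thm:lower}
For every $\eta\in(0,1)$ there is a constant $c'_\eta$ such that, for all
$n\geq k\geq1$ and all $C\geq c'_\eta$,
\begin{align*}
  \mLP(n,k,C)&\geq(2-\eta)\,\Phi-k,\\
  \mOPT(n,k,C)&\geq(1-\eta)\,\Phi-k .
\end{align*}
\end{theorem}

\begin{IEEEproof}
Put $\eps\defeq\eta/6$. Suppose that at least half of the supports are stable
for a matrix $\mA$, in either sense. We may assume that $\mA$ has full row
rank $m$. Then $P\defeq\{\mA\ve:\one{\ve}\leq1\}$ is an origin-symmetric
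convex body.

For a given support $\cS$, the number of supports $\cS'$ with
$|\cS'\setminus\cS|\leq\eps k$ is at most
\begin{align*}
  2^k\Big(\frac{\mathrm{e}n}{\eps k}\Big)^{\eps k}
    \leq(2\mathrm{e})^k(n/k)^{\eps k}.
\end{align*}
There are at least $\frac12(n/k)^k$ stable supports. A greedy choice thus
gives a family $\set{F}$ of stable supports such that
$|\cS'\setminus\cS|>\eps k$ for any two distinct members, and
\begin{align}
  \log|\set{F}|\geq(1-\eps)\,k\log(n/k)-4k . \label{eq:packing}
\end{align}
For $\cS\in\set{F}$ put $\vx_{\cS}\defeq\mA\bm{1}_{\cS}/k\in P$.

\textbf{Case 1: An arbitrary decoder.} Let $\rho\defeq\eps/(2C)$. By
stability, the decoder maps every point of $\vx_{\cS}+\rho P$ to a vector
within $\ell_1$ distance $(C+1)\rho<\eps$ of $\bm{1}_{\cS}/k$. The vectors
$\bm{1}_{\cS}/k$, $\cS\in\set{F}$, are more than $2\eps$ apart, so the sets
$\vx_{\cS}+\rho P$ are disjoint. They lie in $(1+\rho)P$, and comparing
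volumes gives $|\set{F}|\leq(1+2C/\eps)^m$. For large $C$ this implies
\begin{align}
  \log|\set{F}|\leq(1+\eps)\,m\log C . \label{eq:case1}
\end{align}

\textbf{Case 2: LP-stability.} Replacing $\mA$ by $\bm{T}\mA$ does not change
the nullspace. We may therefore assume that $P$ and its polar $P^\circ$ have
the coverings of Theorem~\ref{thm:milman}.

Let $\cS\in\set{F}$. By Lemma~\ref{lem:nsp}, every nullspace vector satisfies
$\one{\vnu_{\cS}}\leq(1-2/C)\one{\vnu_{\cSc}}$. Hence
$\vnu_{\cSc}\mapsto-\sum_{i\in\cS}\nu_i$ is a well-defined linear functional
of norm at most $1-2/C$ on a subspace of $\ell_1(\cSc)$. Extending it by the
Hahn--Banach theorem gives a vector that is orthogonal to the nullspace,
equals $1$ on $\cS$, and has entries of magnitude at most $1-2/C$ on $\cSc$.
Write this vector as $\mA^{\mathsf{T}}\vla_{\cS}$. Then
$\vla_{\cS}\in P^\circ$ and, for every other $\cS'\in\set{F}$,
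\begin{align*}
  \ip{\vx_{\cS}}{\vla_{\cS}}=1,\qquad
  \ip{\vx_{\cS'}}{\vla_{\cS}}\leq1-2\eps/C .
\end{align*}
Consequently,
\begin{align*}
  &\two{(\vx_{\cS}+\vla_{\cS})-(\vx_{\cS'}+\vla_{\cS'})}^2\\
  &\qquad\geq4\ip{\vx_{\cS}-\vx_{\cS'}}{\vla_{\cS}-\vla_{\cS'}}
   \geq16\eps/C .
\end{align*}
The points $\vx_{\cS}+\vla_{\cS}$ lie in $P+P^\circ$, which is covered by
$c_0^{2m}$ balls of radius two. By comparing volumes, each of these balls
contains at most $(1+\sqrt{C/\eps})^m$ of the points. For large $C$ this
implies
\begin{align}
  \log|\set{F}|\leq\big(\tfrac12+\eps\big)\,m\log C . \label{eq:case2}
\end{align}

It remains to combine~\eqref{eq:packing} with~\eqref{eq:case1}
or~\eqref{eq:case2}. For $\log C\geq8$, the claims follow from
$\frac{1-\eps}{1+\eps}\geq1-\eta$ and $\frac{1-\eps}{1/2+\eps}\geq2-\eta$.
\end{IEEEproof}

\begin{corollary}
\label{cor:final}
If $k$ and $C$ exceed an absolute constant, then $\mLP$ and $\mOPT$ are both
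$\Theta(k+\Phi)$. If $k,C\to\infty$ and $\log C=o(\log(n/k))$, then
$\mLP=(2+o(1))\Phi$ and $\mOPT=(1+o(1))\Phi$.
\end{corollary}

\begin{IEEEproof}
For the first claim, use Theorems~\ref{thm:upper} and~\ref{thm:lower} with
$\eta=1/2$, together with $k\leq\mOPT\leq\mLP$. For the second claim, note
that $k=o(\Phi)$ and that $\eta$ is arbitrary.
\end{IEEEproof}

\section{Conclusions and Outlook}
\label{sec:outlook}

The threshold $2k\ln(n/k)$ is a property of Gaussian and similar matrices, and
basis pursuit can do better with others. With the best matrix, the number of
rows decreases with the tolerated approximation factor at the same rate as for
the best decoder. Asymptotically, the nullspace property costs exactly a factor
of two. Several questions remain.

\begin{itemize}
\item If~\eqref{eq:stable} is required only for exact minimizers of
  \textbf{BP}, the least number of rows lies between $\mOPT$ and $\mLP$. We do
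  not know its leading constant.

\item The leading constant is also open when $C$ is fixed, and when $C$ is a
  power of $n/k$, where the term $c_\eta k$ is no longer negligible.

\item Our guarantees cover perturbations of the signal. Noise that is added
  after the measurement would require a study of the conditioning of $\mA$.

\item The analysis uses the codes only through their fundamental cones. Better
  balanced LDPC codes would therefore lower our constants directly.
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:nsp}}
\label{app:nsp}

Let $\mA\ve'=\mA\ve$ and $\vnu\defeq\ve-\ve'$. The triangle inequality on
$\cS$ and on $\cSc$ gives
\begin{align*}
  \one{\ve'}\geq\one{\ve_{\cS}}-\one{\vnu_{\cS}}
                +\one{\vnu_{\cSc}}-\one{\ve_{\cSc}},
\end{align*}
that is, $\Delta_{\cS}(\vnu)\leq2\one{\ve_{\cSc}}+\one{\ve'}-\one{\ve}$. This
shows that~\eqref{eq:nsp} is sufficient.

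Conversely, let $\cS$ be $C$-LP-stable, let $\vnu\neq\bm{0}$ be in the
nullspace, and write $\Delta\defeq\Delta_{\cS}(\vnu)$. We have $\Delta>0$,
since otherwise $\ve=\vnu_{\cS}$ and $\ve'=-\vnu_{\cSc}$ would
violate~\eqref{eq:stable}. Put $t\defeq\Delta/(2\one{\vnu_{\cSc}})\leq1/2$,
$\ve\defeq\vnu_{\cS}+t\vnu_{\cSc}$, and $\ve'\defeq\ve-\vnu$. Then
$\one{\ve'}=\one{\ve}$ and $\one{\ve_{\cSc}}=\Delta/2$, so~\eqref{eq:stable}
yields~\eqref{eq:nsp}.

\section{Proof of Lemma~\ref{lem:ldpc}}
\label{app:ldpc}

We may assume that $K$ is an integer. The identity matrix has fundamental cone
$\{\bm{0}\}$, and we use it whenever $2K>N$.

\subsection{A Construction with $O(KN^{1/360}\eps^{-a})$ Rows}

Guruswami, Umans, and Vadhan~\cite{GUV} proved the following. Fix $\alpha>0$.
For $2\leq K'\leq N$ and $0<\delta<1$, there is an explicit bipartite graph
with $N$ left nodes of degree $d=O_\alpha((\delta^{-1}\log^2N)^{1+1/\alpha})$
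and at most $d^2(K')^{1+\alpha}$ right nodes, in which every set $\set{X}$ of
at most $K'$ left nodes has at least $(1-\delta)d|\set{X}|$ neighbors. We take
$\alpha=1/720$, $K'=2K$, and $\delta=\eps/4$, and let $\mH$ be the matrix with
this Tanner graph. It has $O(KN^{1/360}\eps^{-a})$ rows, with $a\defeq1442$.

To verify balancedness, we apply the sorting argument of~\cite{BGIKS} to a
pseudo-codeword $\vom$. Sort its entries in non-increasing order and split the
columns into consecutive sets $\cT_0,\cT_1,\ldots$ of size $K$, the last one
possibly smaller. Let $\set{J}$ be the set of neighbors of $\cT_0$. For
$p\geq1$, the expansion of $\cT_0\cup\cT_p$ shows that at most $2\delta dK$
edges join $\cT_p$ to $\set{J}$. Therefore
\begin{align*}
  2(1-\delta)d\,\one{\vom_{\cT_0}}
   &\overset{\text{(a)}}{\leq}
      2\sum_{j\in\set{J}}\max_{i\in\set{I}_j\cap\cT_0}\omega_i
    \overset{\text{(b)}}{\leq}\sum_{j\in\set{J}}\sum_{i\in\set{I}_j}\omega_i\\
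   &\overset{\text{(c)}}{\leq}d\,\one{\vom_{\cT_0}}+2\delta d\,\one{\vom}.
\end{align*}
Step~(a) integrates the expansion of $\{i\in\cT_0:\omega_i>t\}$ over $t>0$.
Step~(b) is the definition of the fundamental cone. Step~(c) uses that the
entries on $\cT_p$ are at most $\one{\vom_{\cT_{p-1}}}/K$. Since
$\delta\leq1/4$, we conclude that
$\one{\vom_{\cT_0}}\leq4\delta\one{\vom}=\eps\one{\vom}$.

\subsection{Replacing $N$ by $N/K$}

We use the above matrices as inner codes of a Tanner code on expander walks,
in the manner of~\cite{BH}. For every perfect square $V$ there is an explicit
$8$-regular multigraph on $V$ vertices whose non-trivial eigenvalues have
magnitude at most $5\sqrt2$ \cite[Section~8]{HLW}. Put
$\gamma\defeq K/N\leq1/2$ and $\lambda\defeq\gamma^{1/20}$. In the
$6\lceil\log(1/\lambda)\rceil$-th power of this graph, the non-trivial
normalized eigenvalues have magnitude at most $\lambda$. The number $b$ of
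walks with $20$ steps from a given vertex of the power does not depend on $V$,
and
\begin{align*}
  \gamma^{-18}\leq b\leq2^{360}\gamma^{-18}.
\end{align*}
In particular, $b^{1/360}\leq2\gamma^{-1/20}$. If $N\leq b$, the first
construction thus already proves the lemma.

Otherwise choose $V$ with $N\leq Vb\leq4N$, and index the columns by the $Vb$
walks. For each of the $21$ positions and each vertex, the $b$ walks that
visit this vertex at this position form a \emph{block}. On every block we
place the rows of a $(\kappa,\eps/42)$-balanced matrix from the first
construction, where
\begin{align*}
  \kappa\defeq\lceil21\cdot2^{21}\gamma b/\lambda\rceil .
\end{align*}
Since $\gamma b\geq1$, the number of rows is
$O(V\kappa\,b^{1/360}\eps^{-a})=O(K\gamma^{-1/10}\eps^{-a})$, as required.

Let $\set{X}$ be a set of at most $K$ walks. Let $\set{A}$ be the set of
vertices that have a block containing more than $\kappa$ elements of
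$\set{X}$. Then
\begin{align*}
  |\set{A}|\leq\frac{21|\set{X}|}{\kappa}
    \leq\frac{\lambda|\set{X}|}{2^{21}\gamma b}\leq\lambda V .
\end{align*}
The normalized adjacency matrix restricted to $\set{A}$ has norm at most
$|\set{A}|/V+\lambda\leq2\lambda$. Hence at most
$|\set{A}|\,b\,(2\lambda)^{20}\leq|\set{X}|/2$ walks stay inside $\set{A}$.
Every other walk of $\set{X}$ lies in a block $\set{B}$ with
$|\set{X}\cap\set{B}|\leq\kappa$, and so
\begin{align*}
  |\set{X}|\leq2\sum_{\set{B}}\min\{\kappa,|\set{X}\cap\set{B}|\}.
\end{align*}

Now let $\vom$ be a pseudo-codeword and let $|\cT|\leq K$. Apply the last
inequality to $\set{X}=\{i\in\cT:\omega_i>t\}$ and integrate over $t>0$. The
term of a block $\set{B}$ integrates to at most the sum of the $\kappa$
largest entries of $\vom_{\set{B}}$, which is at most
$(\eps/42)\one{\vom_{\set{B}}}$. Every walk lies in $21$ blocks, so
$\one{\vom_{\cT}}\leq\eps\one{\vom}$.

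Finally, we delete $Vb-N$ columns. This preserves balancedness, because a
pseudo-codeword of the smaller matrix, padded with zeros, is a pseudo-codeword
of the larger one.

\section{Proof of Lemma~\ref{lem:regular}}
\label{app:regular}

Draw the elements of $\cS$ one at a time without replacement. Let $Y_\ell$ be
the number of draws that fall into an already occupied cell of level $\ell$.
Call an element \emph{crowded} if its group contains more than $r$ elements of
$\cS$, and let $X$ be the number of crowded elements.

Let $\ell(s)$ be the first level at which $s$ is alone in its cell, except
that we raise $\ell(s)$ from $0$ to $1$ if $s$ is crowded. Then (R1) and (R3)
hold. At most $2Y_{\ell-1}$ elements are not alone at level $\ell-1$.
Therefore $\cS$ is regular if the following three events occur.

\begin{itemize}
\item $Y_{\ell-1}\leq k_\ell/4$ for $1\leq\ell\leq\ell^*$. An occupied cell of
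  level $\ell-1$ has at most $n/N_{\ell-1}$ undrawn elements, and $n\geq2k$.
  Given the past, a draw thus hits such a cell with probability at most
  $2k/N_{\ell-1}$. So $Y_{\ell-1}$ is dominated by a binomial variable with
  mean at most $4k/(2^\ell\Lambda)\leq k_\ell/24$. By the Chernoff bound, it
  exceeds $k_\ell/4$ with probability at most $2^{-k_\ell/4}$. Since
  $k_\ell\geq\sqrt{k}\,(2\Lambda)^{-1/4}$, these probabilities sum to $o(1/k)$.

\item $Y_{\ell^*}=0$. This is certain if $\ell^*=L$. Otherwise
  $2^{\ell^*}\geq k^2$, and the event fails with probability at most
  $2k^2/N_{\ell^*}\leq1/(4k)$.

\item $X\leq k_1/2$. Given that $s\in\cS$, the number of other elements of
  $\cS$ in the group of $s$ is hypergeometric, with mean and variance at most
  $k/g\leq\Lambda$. By Chebyshev's inequality, $s$ is crowded with probability
  at most $\Lambda^{-1/2}$. So the mean of $X$ is at most
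  $k\Lambda^{-1/2}\leq k_1/4$. Exchanging one element of $\cS$ changes $X$ by
  at most $r+1$. Azuma's inequality for the $k$ draws now bounds the failure
  probability by $\exp(-k_1^2/(32k(r+1)^2))=o(1/k)$.
\end{itemize}
None of these bounds depends on $n$, and their sum is at most $1/(2k)$ for
large $k$.

\section{Proof of Lemma~\ref{lem:labels}}
\label{app:labels}

The inverse stereographic projection
\begin{align*}
  \pi(\vx)\defeq\frac{(1-\two{\vx}^2,\;2\vx)}{1+\two{\vx}^2}
\end{align*}
maps rational vectors to rational unit vectors and satisfies
\begin{align*}
  1-\ip{\pi(\vx)}{\pi(\vx')}
   =\frac{2\two{\vx-\vx'}^2}{(1+\two{\vx}^2)(1+\two{\vx'}^2)} .
\end{align*}
If $\vx$, $\vx'$, and $\vx-\vx'$ have norm at most $1/2$, it follows that
\begin{align}
  0\leq\ip{\pi(\vx)}{\pi(\vx')}\leq1-\two{\vx-\vx'}^2 . \label{eq:stereo}
\end{align}
For $i\in\set{I}$, let $j_0,j_1,\ldots$ be the binary digits of
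$j\defeq\lfloor i/N_0\rfloor<2^L$, starting with the least significant one.
Two coordinates of a root lie in the same cell of level $\ell$ exactly if
their digits $j_0,\ldots,j_{\ell-1}$ agree.

For the coarse label, let $\vu_i\defeq\pi(\vx)$, where
\begin{align*}
  x_p\defeq\frac{1}{3h}\sum_{t\geq0}3^{-t}j_{th+p},\qquad p=0,\ldots,h-1 .
\end{align*}
These points lie in $[0,1/(2h)]^h$. If the digits of two coordinates first
differ at position $th+p<\ell$, then their values $x_p$ differ by at least
$3^{-t}/(6h)\geq3^{-\ell/h}/(6h)\geq\sqrt{\theta_\ell}$.
Now~\eqref{eq:stereo} gives the first claim.

For the fine label, greedily select points of $\{0,\ldots,q-1\}^D$ at pairwise
$\ell_1$ distance more than $D$. Each selected point excludes at most
$2^D\binom{2D}{D}\leq8^D$ points, so we find at least $(q/8)^D\geq2^L$ of
them. The search takes polynomial time, since $q^D\leq2^{5L+3}$. The Euclidean
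distances between the selected points are at least $\sqrt{D}$. After division
by $2q\lceil\sqrt{D}\rceil$, the points lie in $[0,1/(2\sqrt{D})]^D$ and are
at least $1/(4q)$ apart. Let $\vv_i$ be the image under $\pi$ of the point
with number $j$. Then~\eqref{eq:stereo} gives the second claim.

\end{document}
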